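\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\osucc}{osucc}

\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cat}[1]{{}^\frown\langle #1\rangle}
\newcommand{\Col}{\textup{Col}}
\newcommand{\Add}{\textup{Add}}
\newcommand{\ON}{\textup{ON}}
\newcommand{\SCH}{\textup{\textsf{SCH}}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
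\newcommand{\MM}{\textup{\textsf{MM}}}
\newcommand{\PFA}{\textup{\textsf{PFA}}}
\newcommand{\GMP}{\textup{\textsf{GMP}}}
\newcommand{\IGMP}{\textup{\textsf{IGMP}}}
\newcommand{\wGMP}{\textup{\textsf{wGMP}}}
\newcommand{\wIGMP}{\textup{\textsf{wIGMP}}}
\newcommand{\pI}{\textup{\textsf{I}}}
\newcommand{\pII}{\textup{\textsf{II}}}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PM}{\mathbb P_{\textup{\textsf{MNF}}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}

\title[Weak guessing does not imply SCH]{Weakly guessing models do not imply the singular cardinal hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The guessing model principle implies the singular cardinal hypothesis. Cox and Krueger introduced a weak form of the principle, recovered from it most of the other known consequences, and left the case of $\SCH$ open. Starting from infinitely many supercompact cardinals, we construct a model in which $\SCH$ fails and the weak principle holds, even in its indestructible form. Weak guessing is therefore strictly weaker than guessing, and we prove in $\ZFC$ that what it lacks is exactly internal unboundedness. We also find a Namba forcing that has the weak approximation property at every regular uncountable cardinal, assuming only $2^{\aleph_1}<\aleph_\omega$. It follows that $\MM$ implies the conclusion of Cox and Krueger's main theorem. This settles a question of theirs to which Levine gave a partial answer.
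\end{abstract}

\maketitle

\section{Background}

Compactness at one cardinal can control arithmetic at all larger cardinals. The first instance of this was Solovay's theorem that the singular cardinal hypothesis ($\SCH$) holds above a strongly compact cardinal. At $\omega_2$, the role of supercompactness is played by the guessing models of Viale and Weiss \cite{VW}, and the analog of Solovay's theorem is due to Viale \cite{Viale} and Krueger \cite{Krueger}. We will show that this analog fails if guessing is only required along chains.\footnote{Standard facts about forcing and large cardinals that are used without a reference can be found in \cite{Jech}.}

We first fix terminology. In the notation $H(\theta)$, the cardinal $\theta$ is always regular and at least $\omega_2$. Let $N\prec H(\theta)$ have size $\aleph_1$ with $\omega_1\subseteq N$.

\begin{itemize}
\item Suppose $z\in N$ and $d\subseteq z\cap N$. Then $d$ is \emph{$N$-approximated} if $d\cap a\in N$ for every countable $a\in N$, and $d$ is \emph{$N$-guessed} if $d=d'\cap N$ for some $d'\in N$. The model $N$ is \emph{guessing} if every $N$-approximated set is $N$-guessed.
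\item Suppose $\kappa\in N$ is regular and uncountable. Then $N$ is \emph{weakly $\kappa$-guessing} if every $f:\sup(N\cap\kappa)\to\ON$ with cofinally many initial segments in $N$ extends to a function $h:\kappa\to\ON$ in $N$. It is \emph{weakly guessing} if this holds for all such $\kappa$.
\item $N$ has one of these properties \emph{indestructibly} if it has the property in every generic extension that preserves $\omega_1$.
\item $N$ is \emph{internally unbounded} if every countable subset of $N$ that is contained in an element of $N$ is contained in a countable element of $N$.
\item $N$ has \emph{uniform cofinality $\omega_1$} if $\cf(\sup(N\cap\kappa))=\omega_1$ for every regular uncountable $\kappa\in N\cup\{\theta\}$.
\end{itemize}

The principle $\GMP$ says that for every $\theta$ the guessing models are stationary in $P_{\omega_2}(H(\theta))$. The principles $\IGMP$, $\wGMP$ and $\wIGMP$ say the same about indestructibly guessing, weakly guessing, and indestructibly weakly guessing models. Guessing models are weakly guessing \cite[Corollary 3.6]{CK}, and $\PFA$ implies $\IGMP$ \cite{CKind}, so $\PFA$ implies all four.

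Weak guessing was introduced by Cox and Krueger \cite{CK}. They showed that weakly guessing models of uniform cofinality $\omega_1$ give almost all of the consequences of $\GMP$ known at the time. These include the tree property at $\omega_2$, the nonexistence of weak Kurepa trees, and the failure of square principles at all regular cardinals from $\omega_2$ on. They singled out $\SCH$ as a possible exception, and they could not decide whether it follows even when the models are internally unbounded \cite[Section 3]{CK}. Their aim had been to make a first step toward a failure of $\SCH$ in the presence of guessing models. Later results went in the opposite direction: Krueger proved that $\GMP$ implies $\SCH$ \cite{Krueger}, and $\SCH$ has since been derived from weaker two-cardinal principles \cite{LH,LHS}. Our main theorem shows that for weakly guessing models the aim can be achieved.

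\begin{theorem}\label{main}
Assume that there are infinitely many supercompact cardinals. Then there is a forcing extension with a strong limit cardinal $\lambda$ of cofinality $\omega$ such that:
\begin{enumerate}
\item $2^\lambda>\lambda^+$, so $\SCH$ fails;
\item $\wIGMP$ holds and is witnessed by models of uniform cofinality $\omega_1$;
\item Martin's Maximum holds for posets of size less than $\lambda$.
\end{enumerate}
In particular, $\wIGMP$ implies neither $\SCH$ nor $\GMP$.
\end{theorem}

The closest earlier result is Neeman's theorem that $\SCH$ can fail at $\lambda$ while $\lambda^+$ has the tree property \cite{Neeman}, which was strengthened to the ineffable tree property in \cite{six}. In those theorems the compactness lies above the singular cardinal. In Theorem~\ref{main} it lies below, as in Solovay's theorem, and each witness of size $\aleph_1$ has to handle all of its regular cardinals at once.

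Like Neeman, we use a version of the diagonal Prikry forcing of Gitik and Sharon \cite{GS}. We obtain each witness as the intersection of two models. One has size $\lambda$ and contains an extension of every branch of uncountable cofinality through itself. The other has size $\aleph_1$ and guesses subsets of sets of size less than $\lambda$.

The internally unbounded case of Cox and Krueger's problem has the opposite answer.

\begin{proposition}\label{unbounded}
$\GMP$ holds if and only if for every $\theta$ there are stationarily many $N\in P_{\omega_2}(H(\theta))$ that are weakly guessing and internally unbounded. Hence the latter statement implies $\SCH$.
\end{proposition}

This draws attention to weakly guessing models that are not internally unbounded. The main theorem of \cite{CK} gives the consistency of stationarily many such models in $P_{\omega_2}(H(\aleph_{\omega+1}))$, from a supercompact cardinal with infinitely many measurables above it. The measurables are used to produce a Namba forcing with the \emph{weak $\kappa$-approximation property} for the relevant $\kappa$, meaning that it adds no new function $\kappa\to\ON$ whose proper initial segments all lie in the ground model. Cox and Krueger asked whether Martin's Maximum ($\MM$) is enough for their conclusion \cite[Question 1]{CK}. Levine \cite{Levine} used classical Namba forcing to prove this with ``weakly $\omega_1$-guessing'' in place of ``weakly guessing''. That forcing makes $\omega_2$ countably cofinal, so the resulting models are not weakly $\omega_2$-guessing. We answer the full question with a different Namba forcing.

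\begin{theorem}\label{second}
Assume $2^{\aleph_1}<\aleph_\omega$. There is a Namba forcing $\PM$ that adds a countable subset of $\aleph_\omega$ not covered by any countable set in the ground model, and that has the following property. Whenever $\dot\Q$ names a countably closed forcing, $\PM\ast\dot\Q$ preserves stationary subsets of $\omega_1$ and has the weak $\kappa$-approximation property for every regular uncountable $\kappa$.
\end{theorem}

\begin{corollary}\label{mm}
Assume $\MM$ and let $\theta>\aleph_\omega$. Then stationarily many $N\in P_{\omega_2}(H(\theta))$ are indestructibly weakly guessing, have uniform cofinality $\omega_1$, and fail to be internally unbounded, as witnessed by a subset of $\aleph_\omega$.
\end{corollary}

\section{Diagonal Prikry Forcing and Weak Guessing}

We will derive Theorem~\ref{main} from a preservation theorem. Until that derivation, we assume that $\lambda$ is supercompact, that $\nu>\lambda$ is a cardinal of cofinality $\omega$, and that the following holds.

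\begin{enumerate}
\item[$(\ast)$] For every cardinal $\rho\in[\lambda,\nu)$ and every regular $\tau>\nu$, there is a proper $\rho^+$-complete filter $\cF$ on $\tau$ containing all final segments, such that every function $\tau\to\rho^+$ is bounded on a set in $\cF$.
\end{enumerate}

Fix an increasing sequence $\seq{\lambda_n}{n<\omega}$ of regular cardinals with $\lambda_0=\lambda$ and supremum $\nu$, and fine $\lambda$-complete ultrafilters $U_n$ on $P_\lambda(\lambda_n)$. By a theorem of Solovay, $|P_\lambda(\lambda_n)|=\lambda_n$.

If $p$ is a tree of finite sequences and $t\in p$, then $p\rest t$ is the set of nodes of $p$ comparable with $t$, and $\osucc_p(t)=\{x:t\cat{x}\in p\}$. The \emph{stem} of $p$ is its longest node that is comparable with all of its nodes.

\begin{definition}
The forcing $\P$ consists of the trees $p\subseteq\bigcup_{k<\omega}\prod_{n<k}P_\lambda(\lambda_n)$ with a stem such that $\osucc_p(t)\in U_{|t|}$ for every $t\in p$ extending $\stem(p)$. It is ordered by inclusion.
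\end{definition}

A generic filter $G\subseteq\P$ determines a sequence $g=\seq{x_n}{n<\omega}$ such that $p\rest(g\rest n)\in G$ for all $p\in G$ and $n<\omega$. The next fact is standard, and we recall the argument.

\begin{fact}\label{prikry}\leavevmode
\begin{enumerate}[(a)]
\item The intersection of fewer than $\lambda$ conditions with stem $t$ is a condition with stem $t$. Hence $\P$ is $\nu^+$-cc.
\item If $D$ is dense open and $p\in\P$, then there are $q\le p$ with the same stem and $k\ge|\stem(p)|$ such that $q\rest t\in D$ for all $t\in q$ of length $k$.
\item $\P$ adds no subsets to ground model sets of size less than $\lambda$.
\item $\nu=\bigcup_n x_n$. In $V[G]$, $\lambda$ is a strong limit cardinal of cofinality $\omega$, and $\lambda^+=(\nu^+)^V$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (a) holds because the $U_n$ are $\lambda$-complete and there are $\nu$ possible stems. For (b), call a node $t\in p$ extending the stem \emph{good} if the conclusion holds for $p\rest t$. If $t\cat{x}$ is good for $U_{|t|}$-almost all $x$, then one $k$ works for almost all $x$, so $t$ is good. Thus if $\stem(p)$ is not good, the nodes with no good initial segment form a condition. This condition has an extension in $D$, whose stem is good, a contradiction.

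By (b) and $k$ applications of the ultrafilter property, any sentence can be decided without changing the stem. Together with (a), this gives (c). Fineness gives $\nu=\bigcup_n x_n$, and the rest of (d) follows from this, (a) and (c).
\end{proof}

\begin{theorem}\label{preservation}
If $\IGMP$ holds in $V$, then $\wIGMP$ holds in $V[G]$ and is witnessed by models of uniform cofinality $\omega_1$.
\end{theorem}

We begin with the larger of the two models. Let $\theta$ be regular with $\P\in H(\theta)$, let $\cH=H(\theta)^V$, and let $\chi>\beth_\omega(\theta)$ be regular. By a \emph{sequence} we mean a function whose domain is an ordinal, called its length.

Choose $X\prec H(\chi)$ of size less than $\lambda$ whose transitive collapse is $H(\bar\chi)$ for some regular $\bar\chi$, and which contains $\P$, $\theta$, $\seq{\lambda_n}{n<\omega}$ and a well-ordering $\lhd$ of $\cH$. We may also require that $X$ contain any other given element of $H(\chi)$. Such an $X$ exists by Magidor's argument \cite{Magidor}: if $j$ witnesses that $\lambda$ is $|H(\chi)|$-supercompact, then $j[H(\chi)]$ has these properties in the target model. Let $\pi:H(\bar\chi)\to X$ be the inverse of the collapse. Note that $X$ is closed under $\omega$-sequences. Set
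\[
M=\{F(\xi): F\in X\text{ is a function with domain }\nu,\ \xi<\nu\}.
\]
Then $X\cup\nu\subseteq M\prec H(\chi)$ and $|M|=\nu$, and every element of $M$ of size at most $\nu$ is a subset of $M$.

\begin{fact}\label{hull}\leavevmode
\begin{enumerate}[(a)]
\item If $L\in M$ and $|L|<\nu$, then every subset of $L$ in $V$ of size less than $\lambda$ belongs to $M$.
\item If $\kappa\in M$ is regular and $\kappa>\nu$, then $\omega<\cf(\sup(M\cap\kappa))<\lambda$, both in $V$ and in $V[G]$.
\item $M[G]\prec H(\chi)^{V[G]}$. Moreover $M[G]$ has the same ordinals and the same elements of $\cH$ as $M$, and it has size $\lambda$ in $V[G]$.
\end{enumerate}
\end{fact}

\begin{proof}
For (a), the set $P_\lambda(L)$ is in $M$ and has size less than $\nu$. For (b), the ordinals $\sup(\ran F\cap\kappa)$, for $F\in X$ with domain $\nu$, are cofinal in $M\cap\kappa$. There are fewer than $\lambda$ of them, and any countably many are bounded by another because $X$ is closed under $\omega$-sequences. Cofinalities below $\lambda$ are preserved by $\P$. Part (c) is the usual consequence of the $\nu^+$-cc, given that $\nu\subseteq M$.
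\end{proof}

The next proposition takes place in $V$. The use of the filter in its proof goes back to the narrow systems of Magidor and Shelah \cite{MS}. Here it is not enough to find some branch through a system, since we must capture a particular branch that is given from outside the model.

\begin{proposition}\label{ground}
Let $\tau$ be regular with $\omega<\tau<\lambda$, and let $\seq{c_i}{i<\tau}\in V$ be a strictly $\subseteq$-increasing chain of sequences in $M\cap\cH$. Then some sequence in $M$ extends every $c_i$.
\end{proposition}

\begin{proof}
Let $f=\bigcup_i c_i$, and write $c_i=F_i(\xi_i)$ with $F_i\in X$ and $\xi_i<\nu$. Passing to a subchain, we may assume that all $\xi_i$ are below some fixed $\rho=\lambda_n$. Let $L_i$ be the set of sequences in $F_i[\rho]\cap\cH$. Then $c_i\in L_i\in X$ and $|L_i|\le\rho$.

If a single $L\in M$ of size less than $\nu$ contains unboundedly many $c_i$, then $f\in M$ by Fact~\ref{hull}(a). So assume that there is no such $L$. Then there are $\tau$ distinct $L_i$, so $\tau\le|X\cap P(\cH)|<\bar\chi$. Hence we can define
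\[
\seq{L^*_k}{k<\tau^*}=\pi\big(\seq{\pi^{-1}(L_i)}{i<\tau}\big)\in X.
\]
Here $\tau^*=\pi(\tau)\le 2^{|\cH|}$ is regular, $L^*_{\pi(i)}=L_i$, and by elementarity each $L^*_k$ is a set of at most $\rho$ sequences from $\cH$. If $\tau^*<\nu$, then $\bigcup_k L_k^*$ contradicts our assumption. So $\tau^*>\nu$, and we can fix $\cF\in X$ witnessing $(\ast)$ for $\rho$ and $\tau^*$.

Let $T$ be the set of sequences $c\in\cH$ such that
\[
\{k<\tau^*:\text{some member of }L_k^*\text{ extends }c\}
\]
is $\cF$-positive. Then $T\in X$, and $T$ is closed under initial segments.

\begin{claim}
Every $c_i$ belongs to $T$.
\end{claim}

\begin{proof}
Let $E$ be the set of $k<\tau^*$ such that some member of $L_k^*$ extends some member of $L_i\setminus T$. Then $E\in X$, and $\tau^*\setminus E\in\cF$ by $\rho^+$-completeness. So $\tau^*\setminus E$ is unbounded, and by elementarity it contains $\pi(j)$ for some $j>i$. Since $c_j\in L^*_{\pi(j)}$ extends $c_i\in L_i$, we must have $c_i\in T$.
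\end{proof}

Say that $c\in T$ \emph{splits} if it has two immediate successors in $T$.

\begin{claim}
At most $\rho^+$ elements of $T$ split.
\end{claim}

\begin{proof}
First we show that antichains of $T$ have size at most $\rho$. Suppose that $d_\eta\in T$, for $\eta<\rho^+$, are pairwise incomparable. A sequence extends at most one $d_\eta$. So for each $k$ there is $b(k)<\rho^+$ such that no member of $L^*_k$ extends any $d_\eta$ with $\eta\ge b(k)$. Some $\eta<\rho^+$ bounds $b$ on a set in $\cF$. Then $d_\eta\notin T$, a contradiction.

It follows that each $c\in T$ has at most $\rho$ proper initial segments that split, because the nodes branching off $c$ at those places form an antichain. So the splitting nodes, ordered by inclusion, form a tree of height at most $\rho^+$. Its levels are antichains and so have size at most $\rho$.
\end{proof}

Suppose that cofinally many proper initial segments of $f$ split. Choose a cofinal set of $\tau$ of them. Since $\rho^+<\nu$, this set is in $M$ by Fact~\ref{hull}(a), and so $f\in M$.

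Otherwise there is some $i$ such that no $c$ with $c_i\subseteq c\subsetneq f$ splits. Let $C$ be the set of $d\in T$ such that $c_i\subseteq d$ and no $c$ with $c_i\subseteq c\subsetneq d$ splits. Then $C$ is a chain, since the longest common initial segment of two incomparable nodes splits. Also $C\in M$, and $c_j\in C$ for all $j\ge i$. Hence $\bigcup C$ is as required.
\end{proof}

Next we pass to $V[G]$. The idea is that a sequence in $V[G]$ is the pointwise limit of the sequences decided by the stems $g\rest n$, and each of those can be handled in $V$. This was suggested by the Bukovsk\'y--Dehornoy description of a Prikry extension as an intersection of iterated ultrapowers (see \cite{Hayut}), although we will not need that description.

\begin{proposition}\label{branch}
In $V[G]$, suppose that $\gamma<\theta$ has uncountable cofinality, that $f:\gamma\to\cH$, and that $f\rest\alpha\in M[G]$ for unboundedly many $\alpha<\gamma$. Then some sequence in $M[G]$ extends $f$.
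\end{proposition}

\begin{proof}
We first prove the following for every $f$ that satisfies the hypotheses.

\begin{claim}\label{limit}
There are $L\in M$ with $|L|^V\le\nu$ and sequences $d_n\in L$ of length at least $\gamma$, for $n<\omega$, such that:
\begin{enumerate}[(i)]
\item for each $\xi<\gamma$, we have $d_n(\xi)=f(\xi)$ for all large $n$;
\item $\seq{d_n\rest\alpha}{n<\omega}\in M[G]$ for unboundedly many $\alpha<\gamma$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\tau=\cf^{V[G]}(\gamma)$. Since $|M[G]|=\lambda$ is singular, $\tau<\lambda$. Choose an increasing sequence $\seq{\alpha_i}{i<\tau}$ cofinal in $\gamma$ with $f\rest\alpha_i\in M[G]$. Let $\sigma_i$ be the $\lhd$-least name in $\cH$ with $\sigma_i^G=f\rest\alpha_i$. By Fact~\ref{hull}(c), $(\alpha_i,\sigma_i)\in M$.

The model $M$ is the union over $n<\omega$ of the sets $\{F(\xi):F\in X,\ \dom F=\nu,\ \xi\in x_n\}$, each of which lies in $V$ and has size less than $\lambda$. After thinning out, we may assume that one of these sets contains all of the pairs $(\alpha_i,\sigma_i)$. Then $\seq{(\alpha_i,\sigma_i)}{i<\tau}\in V$ by Fact~\ref{prikry}(c). Fix $p\in G$ forcing that each $\sigma_i$ is a sequence of length $\alpha_i$ and that $\sigma_i\subseteq\sigma_j$ for $i<j$. Let $t_n=g\rest(|\stem(p)|+n)$.

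For each possible stem $t$, define $c_i^t:\alpha_i\to\cH$ in $V$ as follows. If there is $a\in\cH$ such that some condition with stem $t$ forces ``$\sigma_i$ is a function and $\sigma_i(\xi)=a$'', let $c_i^t(\xi)=a$. Otherwise let $c_i^t(\xi)=0$. This is well defined by Fact~\ref{prikry}(a). The map $t\mapsto c_i^t$ is in $M$, and so is every stem. Hence $c_i^t\in M\cap\cH$ and $\seq{c_i^{t_n}}{n<\omega}\in M[G]$.

Let $i<j$ and $\xi<\alpha_i$. Suppose that a condition $q$ with stem $t_n$ forces one of $\sigma_i(\xi)$ and $\sigma_j(\xi)$ to equal $a$. Then $q\cap(p\rest t_n)$ has stem $t_n$ and forces both to equal $a$. Therefore $c_i^{t_n}\subseteq c_j^{t_n}$. For each $n$, Proposition~\ref{ground} now gives a sequence $d_n\in M$ extending $c_i^{t_n}$ for all $i$. Thus (ii) holds at each $\alpha_i$.

For (i), let $\xi<\alpha_i$ and take $q\in G$ below $p$ forcing $\sigma_i(\xi)=f(\xi)$. For all large $n$, the condition $q\rest t_n$ has stem $t_n$, and so $d_n(\xi)=f(\xi)$.

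Finally, choose functions $F_n\in X$ with domain $\nu$ such that $d_n\in\ran F_n$. The sequence $\seq{F_n}{n<\omega}$ is in $V$ by Fact~\ref{prikry}(c), and hence it is in $X$. Let $L=\bigcup_n\ran F_n$.
\end{proof}

\emph{Case 1: $\gamma\notin M$.} Let $\gamma^*$ be the least ordinal in $M$ above $\gamma$. Then $\gamma^*$ is a limit ordinal, and $\cf^V(\gamma^*)>\nu$ because $M\cap\gamma^*$ is bounded in $\gamma^*$. Apply Claim~\ref{limit} to $f$. Each $d_n$ is in $M$, so its length is at least $\gamma^*$. Let
\[
L'=\{d\rest\gamma^*: d\in L\text{ is a sequence of length at least }\gamma^*\}\in M.
\]
Since $|L'|^V<\cf^V(\gamma^*)$, there is $\beta\in M\cap\gamma^*$ such that distinct members of $L'$ differ below $\beta$. Then $\beta<\gamma$, so we can take $\alpha\ge\beta$ as in (ii). Now $d_n\rest\gamma^*$ is the only member of $L'$ that extends $d_n\rest\alpha$. Hence $\seq{d_n\rest\gamma^*}{n<\omega}\in M[G]$. For $\xi<\gamma^*$, let $h(\xi)$ be the eventual value of $d_n(\xi)$ if there is one, and $0$ otherwise. Then $h\in M[G]$, and $h$ extends $f$ by (i).

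\emph{Case 2: $\gamma\in M$.} Let $\tau=\cf^{V[G]}(\gamma)<\lambda$, and let $e:\tau\to\gamma$ be an increasing cofinal map in $M[G]$. Since $\tau\subseteq M$, each $f\rest e(i)$ is in $M[G]$. Define $f^*:\tau\to\cH$ by letting $f^*(i)$ be the $\lhd$-least name $\sigma$ with $\sigma^G=f\rest e(i)$. Then $f^*\rest i$ is definable from $f\rest e(i)$, $e$, $G$ and $\lhd$, so it lies in $M[G]$.

Thus Claim~\ref{limit} applies to $f^*$. If $L$ is the set it provides, then by (i),
\[
\ran f^*\subseteq R:=\{d(i): d\in L\text{ is a sequence},\ i\in\tau\cap\dom d\}.
\]
We have $R\in M$ and $|R|^V\le\nu$, so there is a surjection $F:\nu\to R$ in $M$. For some $n$, the set $F[x_n]$ contains $f^*(i)$ for unboundedly many $i$. This set is in $M$ and has size less than $\lambda$. So $\Sigma=F[x_n]\cap\ran f^*$ is in $V$ by Fact~\ref{prikry}(c), and then in $M$ by Fact~\ref{hull}(a). It follows that $f=\bigcup\{\sigma^G:\sigma\in\Sigma\}\in M[G]$.
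\end{proof}

We turn to the smaller of the two models. The guessing models of $V$ are not closed under the functions of $V[G]$, so we assemble a new model from bounded pieces of countably many of them.

\begin{proposition}\label{small}
Assume that $\IGMP$ holds in $V$. In $V[G]$, every element of $H(\chi)$ belongs to some $B\prec H(\chi)$ of size $\aleph_1$ with $\omega_1\subseteq B$ that has the following property. If $z\in B$ and $|z|^{V[G]}<\lambda$, then in every $\omega_1$-preserving generic extension of $V[G]$, every $B$-approximated subset of $z\cap B$ is $B$-guessed.
\end{proposition}

\begin{proof}
In $V$, let $\cS$ be the stationary set of indestructibly guessing $N\prec H(\lambda^+)$. Fix names $\dot\kappa_n$ for an increasing sequence of limit ordinals above $\omega_1$ that is cofinal in $\lambda$. Recall that $V_\lambda$ is the same in $V$ and $V[G]$.

\begin{claim}\label{pieces}
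In $V[G]$, for every $F:V_\lambda\to V_\lambda$ there are a set $b\subseteq V_\lambda$ closed under $F$ and models $N_n\in\cS$ such that $b\cap V_{\kappa_n}=N_n\cap V_{\kappa_n}$ for all $n$.
\end{claim}

\begin{proof}
An \emph{attempt} is a pair $(n,a)$ such that $a=N\cap V_{\kappa_n}$ for some $N\in\cS$ and $F[a]\cap V_{\kappa_n}\subseteq a$. An attempt $(n+1,a')$ \emph{continues} $(n,a)$ if $a'\cap V_{\kappa_n}=a$. If there are attempts $(n,a_n)$ for $n<\omega$, each continuing the previous one, then $b=\bigcup_n a_n$ works. Suppose instead that $p$ forces that $\dot F$ is a counterexample and that $\dot r$ assigns ordinals to its attempts, decreasing under continuation.

Work in $V$. Choose $Y_n\prec H(\chi)$ of size less than $\lambda$ and increasing ordinals $\eta_n<\lambda$ such that $Y_0$ contains all of the objects above, $Y_n\cup\{Y_n\}\subseteq Y_{n+1}$, and $Y_n\cap V_\lambda\subseteq V_{\eta_n}\subseteq Y_{n+1}$. Let $Y=\bigcup_n Y_n$ and $\eta=\sup_n\eta_n<\lambda$, so that $Y\cap V_\lambda=V_\eta$. Extend $\stem(p)$ to a sequence $y=\seq{y_n}{n<\omega}$ with
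\[
y_n\in Y_{n+1}\cap\bigcap(U_n\cap Y_n)\qquad\text{for }n\ge|\stem(p)|.
\]
Let $K$ be the set of $q\in\P\cap Y$ that have $y$ as a branch. Any two members of $K$ have a common extension in $K$. For $n\ge|\stem(p)|$, every $q\in\P\cap Y_n$ with stem $y\rest n$ is in $K$, by the choice of $y$. In particular $p\in K$. If $D\in Y_n$ is dense open, apply Fact~\ref{prikry}(b) to $p\rest(y\rest n)$ inside $Y_n$ to get $q$ and $k$. Then $q\rest(y\rest k)\in K\cap D$. So $K$ meets every dense open set in $Y$.

Let $\kappa'_n<\eta$ be the value that $K$ decides for $\dot\kappa_n$. For $u\in V_\eta$, let $F'(u)\in V_\eta$ be the value that $K$ decides for $\dot F(u)$. Since $F'\in V$, there is $N\in\cS$ with $F'\in N$. Let $a_n=N\cap V_{\kappa'_n}$, which is an element of $Y$.

No member of $K$ forces $\dot F(u)\in V_{\kappa_n'}\setminus a_n$ for any particular $u\in a_n$, because $F'(u)\in N$. By genericity over $Y$, some member of $K$ therefore forces that $(n,a_n)$ is an attempt. Likewise some member of $K$ forces that $(n+1,a_{n+1})$ continues it. The values that $K$ decides for $\dot r(n,a_n)$ now form an infinite decreasing sequence of ordinals, which is absurd.
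\end{proof}

In $V[G]$, expand $(H(\chi),\in)$ by a constant for the given element and by Skolem functions. Let $F$ send $\langle k,\vec u\rangle\in V_\lambda$ to the value of the $k$th Skolem term at $\vec u$ whenever that value is in $V_\lambda$, and let $F$ be $0$ elsewhere. Take $b$ and $N_n$ from Claim~\ref{pieces}. Then $b$ has size $\aleph_1$, includes $\omega_1$, and is closed under finite sequences. So its Skolem hull $B$ satisfies $B\cap V_\lambda=b$.

Let $z$ be as in the statement, and let $d\subseteq z\cap B$ be $B$-approximated in an $\omega_1$-preserving generic extension of $V[G]$. Using a bijection in $B$, we may assume that $z$ is an ordinal below some $\kappa_n$. The models $B$ and $N_n$ both contain $z$, and they have the same elements of $z$ and the same subsets of $z$. So $d$ is $N_n$-approximated. We are in an $\omega_1$-preserving generic extension of $V$, so $d=d'\cap N_n$ for some $d'\in N_n$, and we may take $d'\subseteq z$. Then $d'\in B$ and $d=d'\cap B$.
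\end{proof}

\begin{proof}[Proof of Theorem~\ref{preservation}]
In $V[G]$, let $\theta_0\ge\omega_2$ be regular and let $E:[H(\theta_0)]^{<\omega}\to H(\theta_0)$. We may assume that sets closed under $E$ are elementary in $H(\theta_0)$. It suffices to find a model of the required kind that is closed under $E$.

Choose $\theta\ge\theta_0$, $\chi$, $X$ and $M$ as above, with $\theta_0$ and a name for $E$ in $X$. Take $B$ from Proposition~\ref{small} with $M[G],E,\theta_0\in B$. Working in $V[G]$, set
\[
N=B\cap M[G]\cap H(\theta_0).
\]
Then $N$ is closed under $E$, has size $\aleph_1$, and includes $\omega_1$. Let $W$ be any $\omega_1$-preserving generic extension of $V[G]$.

Let $\kappa\in N\cup\{\theta_0\}$ be regular and uncountable in $V[G]$, and put $\delta=\sup(M[G]\cap\kappa)$ and $\gamma=\sup(N\cap\kappa)$. Either $\kappa<\lambda$ and $\delta=\kappa$, or $\kappa>\nu$ and Fact~\ref{hull}(b) applies. In both cases $\tau=\cf^{V[G]}(\delta)$ satisfies $\omega<\tau<\lambda$. There is an increasing cofinal map $e:\tau\to M[G]\cap\kappa$ in $B$, and
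\[
\gamma=\sup e[B\cap\tau]=\sup(B\cap\delta).
\]

We claim that $\gamma$ has cofinality $\omega_1$ in $W$. If not, let $d$ be cofinal in $B\cap\tau$ with order type $\omega$. Then $d$ has finite intersection with every countable set in $B$, so $d=d'\cap B$ for some $d'\subseteq\tau$ in $B$. By elementarity $d'$ is unbounded in $\tau$, and so it is uncountable. Since $\omega_1\subseteq B$, the set $d'\cap B$ is uncountable as well, a contradiction. In particular, $N$ has uniform cofinality $\omega_1$.

Now suppose that $\kappa\in N$ and that $f:\gamma\to\ON$ is a function in $W$ with cofinally many initial segments in $N$. Then $f\rest\alpha\in N$ for every $\alpha\in N\cap\kappa$. In $B$ there is a decomposition of $M[G]$ into countably many sets of size less than $\lambda$. Since $\cf^W(\gamma)=\omega_1$, one of these sets contains $f\rest\alpha$ for cofinally many $\alpha\in N\cap\kappa$. Let $z$ be its intersection with ${}^{<\kappa}\theta_0$. Then $z\in B$ and $z\cap B\subseteq N$. Let
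\[
d=\{c\in z\cap B:c\subseteq f\}.
\]
If $a\in B$ is countable, then the lengths of the members of $a\cap z$ are bounded by some $\alpha\in N\cap\kappa$, and so $d\cap a=\{c\in a\cap z:c\subseteq f\rest\alpha\}\in B$. Thus $d$ is $B$-approximated, and $d=d'\cap B$ for some $d'\subseteq z$ in $B$.

By the elementarity of $B$, the set $d'$ is a chain and the lengths of its members are cofinal in $\delta$. So $f'=\bigcup d'$ is a function $\delta\to\theta_0$ in $V[G]$ that extends $f$ and has cofinally many initial segments in $M[G]$. By Proposition~\ref{branch}, some sequence $h\in M[G]$ extends $f'$. Its length is an ordinal of $M[G]$ that is at least $\delta$, and hence is at least $\kappa$. Restricting $h$ to $\kappa$ and replacing values outside $\theta_0$ by $0$, we may assume that $h:\kappa\to\theta_0$. Since $f'$ and $M[G]$ belong to $B$, there is such an $h$ in $B$. This $h$ lies in $N$ and extends $f$. So $N$ is weakly guessing in $W$.
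\end{proof}

It remains to arrange the hypotheses.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\kappa<\lambda_0<\lambda_1<\cdots$ be supercompact in $V_0$, and let $\lambda=\lambda_0$ and $\nu=\sup_n\lambda_n$. Apply Laver's preparation \cite{Laver} to $\kappa$. Then apply it to $\lambda$, starting above $\kappa$ so that the forcing is $\kappa$-directed closed. Next force with $\Add(\lambda,\nu^{++})$. Both $\kappa$ and $\lambda$ are still supercompact. Finally, force $\MM$ with a poset of size $\kappa$ \cite{FMS}, and call the resulting model $V$. In $V$, the cardinal $\lambda$ is supercompact, $2^\lambda\ge\nu^{++}$, and $\IGMP$ holds.

We verify $(\ast)$, using the fact that $V$ is a $\lambda^+$-cc extension of $V_0$. Given $\rho$ and $\tau$, choose $n$ with $\rho^+<\lambda_n$. In $V_0$ there is a uniform $\lambda_n$-complete ultrafilter $U$ on $\tau$. Let $\cF$ be the filter that it generates in $V$. By the chain condition, any $\rho$ members of $U$ belong to a subfamily of $U$ of size $\rho$ in $V_0$, so $\cF$ is $\rho^+$-complete. Similarly, any function $\tau\to\rho^+$ in $V$ is bounded pointwise by such a function in $V_0$, and the latter is constant on a set in $U$.

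Now let $G$ be $\P$-generic over $V$. In $V[G]$, the cardinal $\lambda$ is a strong limit of cofinality $\omega$ and $2^\lambda\ge(\nu^{++})^V=\lambda^{++}$. This is (1), and Theorem~\ref{preservation} gives (2). Item (3) holds because $V_\lambda$ is unchanged. Since $\GMP$ implies $\SCH$ \cite{Krueger}, $\GMP$ fails in $V[G]$.
\end{proof}

\begin{remark}
Proposition~\ref{branch} also yields Neeman's conclusion \cite{Neeman} for this forcing. Given a $\lambda^+$-tree on $\lambda^+$ in $M[G]$, apply the proposition to the sequence of predecessors of a node on level $M\cap\nu^+$. By elementarity, the result gives a cofinal branch.
\end{remark}

We finish the section by showing that internal unboundedness is the only thing missing from these models.

\begin{proof}[Proof of Proposition~\ref{unbounded}]
Guessing models are weakly guessing \cite[Corollary 3.6]{CK} and internally unbounded \cite[Theorem 1.4]{Krueger}, which gives one direction. For the other, fix $\theta$, let $\chi$ be much larger, and let $N\prec H(\chi)$ be weakly guessing and internally unbounded with $\theta\in N$. It is enough to show that $N\cap H(\theta)$ is guessing. We prove by induction on $|z|$, for $z\in N\cap H(\theta)$, that every $N$-approximated $d\subseteq z\cap N$ is $N$-guessed.

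This is clear if $z$ is countable. Otherwise let $\tau=\cf|z|$, and choose in $N$ an increasing sequence $\seq{z_i}{i<\tau}$ of sets of smaller size with union $z$. By induction, for each $i\in N\cap\tau$ there is $d_i\subseteq z_i$ in $N$ with $d_i\cap N=d\cap z_i$. It is unique by elementarity, so $d_i=d_j\cap z_i$ for $i<j$ in $N\cap\tau$.

Suppose that $\tau>\omega$, and fix an injection $e:P(z)\to\ON$ in $N$. The sequences $\seq{e(d_j\cap z_i)}{i<j}$, for $j\in N\cap\tau$, lie in $N$ and form a chain. By weak $\tau$-guessing, some $h:\tau\to\ON$ in $N$ extends them all. By elementarity $\ran h\subseteq\ran e$, and $\bigcup_{i<\tau}e^{-1}(h(i))$ guesses $d$.

Suppose that $\tau=\omega$. By internal unboundedness, some countable $Z\subseteq P(z)$ in $N$ contains every $d_n$. Take a countable $a\in N$ on which distinct members of $Z$ have distinct traces. Then $d_n$ is the only member of $Z$ whose trace on $a$ is $(d\cap a)\cap z_n$. Since $d\cap a\in N$, we get $\seq{d_n}{n<\omega}\in N$, and $\bigcup_n d_n$ guesses $d$.
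\end{proof}

\section{Mixed Namba Forcing and Weak Approximation}

In this section we prove Theorem~\ref{second} and Corollary~\ref{mm}, so we assume $2^{\aleph_1}<\aleph_\omega$. Levine's argument \cite{Levine} distinguishes whether a new function has few or many possible initial segments, and in the second case it codes the generic into one of them. We keep this dichotomy. Levine handles the first case by a hypothesis about trees of size $\aleph_1$, but our trees are larger. We therefore add binary splitting to the forcing and code a new real, an idea familiar from Hamkins' Key Lemma \cite{Hamkins}.

\begin{definition}
Consider trees $p$ of finite sequences $t$ such that $t(n)<2$ for even $n$ and $t(n)<\aleph_n$ for odd $n$. A node $t\in p$ is \emph{binary} if $|t|$ is even and $|\osucc_p(t)|=2$. It is \emph{wide} if $|t|$ is odd and $|\osucc_p(t)|=\aleph_{|t|}$. The \emph{mixed Namba forcing} $\PM$ consists of the nonempty such trees in which every node has a binary extension and a wide extension. It is ordered by inclusion.
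\end{definition}

By density, the range of the generic branch is not contained in any countable set in $V$.

Fix $\R=\PM\ast\dot\Q$, where $\dot\Q$ is forced to be countably closed. For $r=(p,\dot c)\in\R$, the nodes and the stem of $r$ are those of $p$, and $r\rest t=(p\rest t,\dot c)$. Call $r$ \emph{ready} if its stem is wide. The ready conditions are dense. A \emph{fork below $r$} is a pair $(r^0,r^1)$ of ready extensions of $r$ whose stems extend $u\cat0$ and $u\cat1$ respectively, for some $u$ of even length. We call $u$ the \emph{base} of the fork.

A \emph{scheme} is a family of ready conditions $r_\sigma$ with stems $t_\sigma$, built in $\omega$ rounds from an initial condition $r_\emptyset$. In round $n$, for each index $\sigma=\langle\alpha_0,i_0,\dots,\alpha_{n-1},i_{n-1}\rangle$ obtained so far, we choose:
\begin{itemize}
\item a set $A_\sigma\subseteq\osucc_{r_\sigma}(t_\sigma)$ of size $\aleph_{|t_\sigma|}$;
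\item for each $\alpha\in A_\sigma$, a fork $(r_{\sigma\cat{\alpha,0}},r_{\sigma\cat{\alpha,1}})$ below $r_\sigma\rest t_\sigma\cat\alpha$.
\end{itemize}

Given a scheme, write $r_\sigma=(p_\sigma,\dot c_\sigma)$, and let $q$ be the tree of initial segments of the nodes $t_\sigma$. Then $q\in\PM$ and $q\rest t_\sigma\subseteq p_\sigma$. The wide nodes of $q$ are the $t_\sigma$, and its binary nodes are the bases of the forks. Below $q$, the generic branch determines a \emph{generic path} $\langle\alpha_0,i_0,\alpha_1,i_1,\dots\rangle$ through the scheme, and the $\dot c_\sigma$ along this path are decreasing. Let $\dot c$ name a lower bound for them. We call $(q,\dot c)$ the \emph{fusion} of the scheme. It extends $r_\emptyset$ and forces that every $r_\sigma$ along the generic path is in the generic filter.

The following partition argument is of the kind used by Rubin and Shelah \cite{RS} and by Cummings and Magidor \cite{CM}. It removes dependence on the choices $\alpha_n$ while keeping both sides of every fork.

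\begin{proposition}\label{labels}
Let $r\in\R$ and let $\Lambda$ be a set of size less than $\aleph_\omega$. Suppose that to each $r'\le r$ and $\xi<\omega_1$ we have assigned a fork below $r'$ together with a label in $\Lambda$. Then there is a function $\Psi$ with the following property. For every sequence $\seq{\xi_n}{n<\omega}$ of countable ordinals, there is a scheme below $r$ in which each fork of round $n$ is the one assigned to $r_\sigma\rest t_\sigma\cat\alpha$ and $\xi_n$, and its label is $\Psi(\xi_0,i_0,\dots,\xi_{n-1},i_{n-1},\xi_n)$.
\end{proposition}

\begin{proof}
By Hausdorff's formula, $|\Lambda|^{\aleph_1}<\aleph_\omega$. Choose a ready $r_\emptyset\le r$ whose stem has length $k$, where $\aleph_k>|\Lambda|^{\aleph_1}$. There are fewer than $\aleph_k$ functions $\Psi$ from the sequences $\langle\xi_0,i_0,\dots,\xi_n\rangle$ into $\Lambda$.

For each such $\Psi$ we define a game $\mathcal G_\Psi$, which starts from $r_\emptyset$. Round $n$ begins with a ready condition $r'$ with stem $t$, and with a record $s=\langle\xi_0,i_0,\dots,\xi_{n-1},i_{n-1}\rangle$. It proceeds as follows.
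\begin{enumerate}
\item Player $\pI$ plays a set $Z$ of size less than $\aleph_{|t|}$.
\item Player $\pII$ plays $\alpha\in\osucc_{r'}(t)\setminus Z$ such that for every $\xi<\omega_1$, the label assigned to $r'\rest t\cat\alpha$ and $\xi$ is $\Psi(s,\xi)$.
\item Player $\pI$ plays $\xi_n<\omega_1$ and $i_n<2$. The next round begins with side $i_n$ of the fork assigned to $r'\rest t\cat\alpha$ and $\xi_n$.
\end{enumerate}
Player $\pII$ wins if she can always move. The game is closed for her, so it is determined.

Suppose that Player $\pI$ has a winning strategy in every $\mathcal G_\Psi$. We define a move $\alpha(s)$ for every record $s$, by recursion on its length. The record $s$ and the moves already defined for its proper initial segments determine a ready condition $r'$ with stem $t$. Each strategy that is consistent with this history proposes a set $Z$. There are fewer than $\aleph_{|t|}$ strategies, so we can choose $\alpha(s)\in\osucc_{r'}(t)$ outside all of these sets. Let $\Psi(s,\xi)$ be the label assigned to $r'\rest t\cat{\alpha(s)}$ and $\xi$. For this $\Psi$, the moves $\alpha(s)$ defeat the strategy of Player $\pI$ in $\mathcal G_\Psi$, a contradiction.

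So fix $\Psi$ for which Player $\pII$ has a winning strategy. Consider a round that begins in a winning position for her, with stem $t$. Let $A$ be the set of $\alpha$ that meet the requirement on labels and leave her in a winning position for all $\xi_n$ and $i_n$. Then $|A|=\aleph_{|t|}$, since otherwise Player $\pI$ would win by playing $Z=A$. Given $\seq{\xi_n}{n<\omega}$, we use these sets as the $A_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
We start with the preservation properties.

\begin{claim}\label{cofinality}
$\R$ forces that every regular uncountable cardinal of $V$ has uncountable cofinality, and it preserves stationary subsets of $\omega_1$.
\end{claim}

\begin{proof}
Let $\kappa$ be regular and uncountable, and suppose that $r$ forces $\dot h:\omega\to\kappa$. To $r'\le r$ and $n<\omega$, assign a fork below $r'$ whose two sides force the same value for $\dot h(n)$, and use that value as the label. For infinite $\xi$, make any assignment. If $\kappa<\aleph_\omega$, then Proposition~\ref{labels} with $\xi_n=n$ gives a scheme with countably many labels. If $\kappa>\aleph_\omega$, take any scheme that uses the forks for $n$ in round $n$. It has at most $\aleph_\omega$ labels. In both cases the fusion forces that $\dot h$ is bounded.

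Next, let $S\subseteq\omega_1$ be stationary, and suppose that $r$ forces that $\dot C$ is club in $\omega_1$. To $r'$ and $\xi$, assign a label $\zeta\ge\xi$ and a fork whose two sides force $\zeta\in\dot C$. Take $\Psi$ from Proposition~\ref{labels}, a limit ordinal $\delta\in S$ closed under $\Psi$, and a sequence $\seq{\xi_n}{n<\omega}$ cofinal in $\delta$. In the resulting scheme, the labels of round $n$ lie in $[\xi_n,\delta)$. So the fusion forces $\delta\in\dot C$.
\end{proof}

Let $\kappa$ be regular and uncountable. Suppose toward a contradiction that $r$ forces that $\dot f:\kappa\to\ON$ is not in $V$, but that all of its proper initial segments are.

For $r'\le r$, let $T(r')$ be the tree of sequences that some extension of $r'$ forces to be proper initial segments of $\dot f$. Since $\dot f$ is new, $T(r')$ is never a chain. Call two distinct sequences \emph{siblings} if they have the same successor length and differ only in the last place. Let $T^*(r')$ be the set of members of $T(r')$ that have a sibling in $T(r')$. By Claim~\ref{cofinality}, $r$ forces that any countably many proper initial segments of $\dot f$ have a common extension in $V$.

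\emph{Case 1: $|T^*(r')|<\aleph_\omega$ for some $r'\le r$.} We may assume that $r'=r$. Given $r''\le r$, choose a binary node $u$ of $r''$. Take two incomparable members of $T(r''\rest u\cat0)$, and a member of $T(r''\rest u\cat1)$ that is longer than both. The last of these is incomparable with one of the first two. Truncating, we obtain siblings $v^0,v^1\in T^*(r)$ and a fork below $r''$ whose side $i$ forces $v^i\subseteq\dot f$. Assign this fork and the label $(v^0,v^1)$ to $r''$ and every $\xi$.

Apply Proposition~\ref{labels} with $\xi_n=0$ for all $n$. We get a scheme and pairs of siblings $(v_s^0,v_s^1)$, for $s\in{}^{<\omega}2$, such that the fusion forces
\[
v^{i_n}_{\langle i_0,\dots,i_{n-1}\rangle}\subseteq\dot f\quad\text{for all }n,
\]
where the $i_n$ come from the generic path. Extend the fusion to a condition $r^*$ forcing that a particular sequence $h\in V$ extends all of these initial segments. Since $h$ extends at most one of any two siblings, it determines each $i_n$ recursively. So $r^*$ decides every $i_n$. But $r^*$ has a binary node $u$, which must be the base of a fork from some round $n$. Then $r^*\rest u\cat0$ and $r^*\rest u\cat1$ force different values of $i_n$, a contradiction.

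\emph{Case 2: $|T^*(r')|\ge\aleph_\omega$ for all $r'\le r$.} We build a scheme below $r$. Given $r_\sigma$, let $\mu=\aleph_{|t_\sigma|}$, and choose pairwise distinct sequences
\[
v_{\sigma,\alpha}\in T^*(r_\sigma\rest t_\sigma\cat\alpha)\quad\text{for }\alpha\in\osucc_{r_\sigma}(t_\sigma).
\]
If no $\mu$ of them form a chain, let $A_\sigma=\osucc_{r_\sigma}(t_\sigma)$. Otherwise let $A_\sigma$ index such a chain, and for $\alpha\in A_\sigma$ replace $v_{\sigma,\alpha}$ by one of its siblings in $T(r_\sigma\rest t_\sigma\cat\alpha)$. These siblings are pairwise incomparable. In either case, no sequence extends $v_{\sigma,\alpha}$ for $\mu$ many $\alpha\in A_\sigma$. For each $\alpha\in A_\sigma$, choose a fork whose two sides force $v_{\sigma,\alpha}\subseteq\dot f$.

Extend the fusion to a condition $r^*$ forcing that a particular sequence $h\in V$ extends every $v_{\sigma,\alpha}$ along the generic path. The condition $r^*$ has a wide node, which must be some $t_\sigma$. For each $\alpha\in\osucc_{r^*}(t_\sigma)$, the condition $r^*\rest t_\sigma\cat\alpha$ forces that the generic path passes through $\sigma\cat\alpha$, and so $v_{\sigma,\alpha}\subseteq h$. There are $\aleph_{|t_\sigma|}$ such $\alpha$, which contradicts the choice of the $v_{\sigma,\alpha}$.
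\end{proof}

The corollary follows by the method of \cite{VW} and \cite[Section 5]{CK}. We give the argument, which uses two known facts.

\begin{fact}[Baumgartner {\cite[Section 7]{Baumgartner}}]\label{special}
Let $T$ be a tree of height and size $\omega_1$ with at most $\aleph_1$ cofinal branches. Then some ccc forcing adds a function $s:T\to\omega$ such that for every $t\in T$, the set $\{u\ge t:s(u)=s(t)\}$ is a chain.
\end{fact}

\begin{fact}[Woodin {\cite[proof of Theorem 2.53]{Woodin}}]\label{woodin}
Assume $\MM$, let $\mathbb S$ preserve stationary subsets of $\omega_1$, and let $\chi$ be large enough. Then for stationarily many $N'\in P_{\omega_2}(H(\chi))$ with $\omega_1\subseteq N'$, there is a filter $K\subseteq\mathbb S$ that meets $D\cap N'$ for every dense $D\in N'$.
\end{fact}

\begin{proof}[Proof of Corollary~\ref{mm}]
Since $\MM$ implies $2^{\aleph_1}=\aleph_2$ \cite{FMS}, Theorem~\ref{second} applies to $\R=\PM\ast\dot{\Col}(\omega_1,H(\theta)^V)$. In the extension by $\R$, each uncountable $\kappa\le\theta$ that is regular in $V$ has cofinality $\omega_1$. Fix increasing cofinal maps $\ell_\kappa:\omega_1\to\kappa$.

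For such $\kappa<\theta$, let $T_\kappa$ be the tree whose $i$th level is $({}^{\ell_\kappa(i)}\theta)^V$. By weak $\kappa$-approximation, the union of any cofinal branch of $T_\kappa$ lies in $({}^\kappa\theta)^V\subseteq H(\theta)^V$. So Fact~\ref{special} applies to the disjoint sum of the $T_\kappa$. Let $\mathbb S$ be $\R$ followed by the resulting ccc forcing, and let $\dot s_\kappa$ name the function added on $T_\kappa$. Then $\mathbb S$ preserves stationary subsets of $\omega_1$.

Take $N'$ and $K$ from Fact~\ref{woodin}, with $N'\prec H(\chi)$ containing $\theta$, $\mathbb S$ and names for the objects above. The models $N=N'\cap H(\theta)$ obtained in this way form a stationary set. The filter $K$ interprets the generic branch of $\PM$ as a countable sequence in $N\cap\aleph_\omega$ whose range is not contained in any countable element of $N$. For regular uncountable $\kappa\in N\cup\{\theta\}$, it interprets $\dot\ell_\kappa$ as an increasing cofinal map $\ell:\omega_1\to N\cap\kappa$. So $N$ has uniform cofinality $\omega_1$ and is not internally unbounded.

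Fix such a $\kappa\in N$. In an $\omega_1$-preserving extension of $V$, let $f:\sup(N\cap\kappa)\to\ON$ have cofinally many initial segments in $N$. Then each $t_i=f\rest\ell(i)$ is in $N$, and some condition in $K$ places $t_i$ on level $i$ of $T_\kappa$ and decides $\dot s_\kappa(t_i)$. The decided value is the same for all $i$ in some uncountable set $I$. Let $t=t_{\min I}$, and let $\dot C\in N'$ name the chain $\{u\ge t:s_\kappa(u)=s_\kappa(t)\}$.

Some condition in $K\cap N'$ either forces a specific countable bound on the levels met by $\dot C$, or forces $\bigcup\dot C=h$ for a specific $h:\kappa\to\theta$ in $N$. For each $i\in I$, some condition in $K$ forces that $t_i$ lies in $\dot C$ on level $i$. This rules out the first alternative and shows that $h$ extends $f$. Hence $N$ is indestructibly weakly guessing.
\end{proof}

Two questions remain.

\begin{enumerate}
\item Is $\wGMP$ consistent with the failure of $\SCH$ at $\aleph_\omega$? The proof of Proposition~\ref{branch} relies on the fact that no bounded subsets of $\lambda$ are added, so it does not accommodate interleaved collapses as it stands.
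\item Can $\MM$ be replaced by $\PFA$ in Corollary~\ref{mm}?
\end{enumerate}

\end{document}
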